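\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]

\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$L^p$-H\"older continuity for BSDEs]{A short proof of the $L^p$-H\"older continuity of solutions to backward stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Nualart and Song proved that the martingale integrand $Z$ of a backward stochastic differential equation is H\"older continuous of order $1/2$ in $L^p$ when the terminal value and the random generator have two suitably regular Malliavin derivatives. We deduce their theorem from a single first-order differentiation result. Applied to the equation, this result gives $Z_t=D_tY_t$. Applied to the differentiated equation, it bounds the moments of $D_sZ_t$, and the H\"older estimate follows at once. The proof also covers the endpoint of the range of exponents.
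\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a standard Brownian motion on $[0,T]$. This note concerns the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,\qquad 0\le t\le T,
\end{equation}
whose data are a terminal value $\xi$ and a random generator $f$, and whose unknown is an adapted pair $(Y,Z)$. The linear theory goes back to Bismut \cite{Bi} and the nonlinear theory to Pardoux and Peng \cite{PP90}. See El Karoui, Peng and Quenez \cite{EPQ} for a survey.

The accuracy of a time discretization of \eqref{bsde} depends on the regularity of $t\mapsto Z_t$. For data given by a forward diffusion, Zhang \cite{Zh} established this regularity in an averaged mean square sense. Hu, Nualart and Song \cite[Theorem 2.6]{HNS} dispensed with the diffusion. From H\"older conditions on the first Malliavin derivatives of the data, and $q$th moment bounds on the first and second ones, they obtained
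\begin{equation}\label{holder}
\EE|Z_t-Z_s|^p\le K|t-s|^{p/2},\qquad s,t\in[0,T],
\end{equation}
where $2\le p<q/2$. The convergence rates of their numerical schemes rest on this theorem.

Their proof starts from the identity $Z_t=D_tY_t$ of \cite{PP92,EPQ} and the splitting
\begin{equation}\label{split}
Z_t-Z_s=(D_tY_t-D_sY_t)+(D_sY_t-D_sY_s),\qquad s\le t.
\end{equation}
The first difference is controlled by the stability of linear BSDEs. The work lies in the second. They express $D_sY$ through a stochastic exponential, estimate the exponential, its inverse and its Malliavin derivative, apply the Clark--Ocone formula twice, and bound the resulting terms one by one. The same method underlies the extensions to doubly stochastic equations \cite{HNS2} and, recently, to Volterra equations \cite{DD}.

Our purpose is to give a shorter proof. We keep \eqref{split} and the treatment of its first term. For the second term, note that $D_sY$ is an It\^o process with diffusion coefficient $D_sZ$, so a uniform bound on $\EE|D_sZ_r|^p$ is enough. The identity $Z_t=D_tY_t$ yields just such a bound for the martingale integrand of a BSDE, and $D_sZ$ is itself the martingale integrand of a BSDE. We therefore prove the identity once, in a form that covers both equations, and use it twice. None of the computations with the exponential is needed, and the case $p=q/2$ is included.

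Two further ideas come from earlier work. Imkeller and dos Reis \cite{IdR} reached \eqref{holder} for Markovian quadratic equations by bounding $DZ$ through the second derivative of $Y$. For this they develop a separate theory of second-order differentiability, with moments of all orders. Differentiating a BSDE along Cameron--Martin shifts, instead of along Picard iterates, is the method of Mastrolia, Possama\"{\i} and R\'eveillac \cite{MPR}. Condition \eqref{frozen} and Step~1 in the proof of Theorem~\ref{diff} follow them. What we add is that one first-order theorem does all the work, and that in its proof the identity $Z_t=D_tY_t$ can be read off from the adaptedness of $Y$.

One matter of interpretation should be stated at the outset. The hypotheses of \cite{HNS} evaluate Malliavin derivatives of $f(t,y,z)$ at the random point $(Y_t,Z_t)$. These derivatives are defined only up to null sets that depend on $(y,z)$, so the hypotheses have content only together with rules for using them. We write out, as (R1) and (R2) below, the rules on which the proof in \cite{HNS} also relies, and we regard them as part of the assumption. Remark~\ref{reading} compares the two formulations.

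Section~\ref{prelim} fixes the notation, Section~\ref{estimates} contains the differentiation theorem, and Section~\ref{main} proves the main result. In Section~\ref{examples} the rules are checked in standard situations. As in \cite{HNS}, all equations are scalar.

\section{Malliavin calculus and the regularity of $Z$}

\subsection{Notation and preliminaries}\label{prelim}

We work on the canonical Wiener space with its augmented filtration $\{\mathcal F_t\}$. We write $\|\cdot\|_k$ for the norm of $L^k(\Omega)$ and put $\HH=L^2([0,T])$. The spaces $S^k$, $H^k$ and $I^k$ consist of the progressively measurable processes (continuous, in the case of $S^k$) with finite norms
\[
\|u\|_{S^k}=\Bigl\|\sup_t|u_t|\Bigr\|_k,\quad
\|u\|_{H^k}=\Bigl\|\Bigl(\int_0^T|u_t|^2dt\Bigr)^{1/2}\Bigr\|_k,\quad
\|u\|_{I^k}=\Bigl\|\int_0^T|u_t|\,dt\Bigr\|_k .
\]
By the Cauchy--Schwarz inequality, $H^k\subset I^k$ and
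\begin{equation}\label{cs}
\|uv\|_{I^k}\le\|u\|_{H^{2k}}\|v\|_{H^{2k}}.
\end{equation}
We abbreviate $x=(y,z)$ and $X=(Y,Z)$, and $\nabla$ is the gradient in $x$.

For the Malliavin derivative $D$ and the spaces $\DD^{n,m}$ see \cite{Nu}. We put $D_hF=\langle DF,h\rangle_\HH$ for $h\in\HH$. For $m\ge2$, let $\LL^{1,m}_a$ be the space of progressively measurable elements of $\DD^{1,m}(\HH)$. Equivalently, $u\in H^m$, $u_t\in\DD^{1,2}$ for almost every $t$, and $\EE(\int_0^T\!\int_0^T|D_\theta u_t|^2d\theta\,dt)^{m/2}<\infty$.

Given $h\in\HH$ and $0<|\eps|\le1$, set
\[
\tau_\eps F(\omega)=F\Bigl(\omega+\eps\int_0^\cdot h_r\,dr\Bigr),\qquad
\Delta_\eps F=\frac{\tau_\eps F-F}{\eps}.
\]
On random fields these operators act for fixed $(t,x)$. Thus $X_t$ is not shifted in $(\Delta_\eps f)(t,X_t)$, but it is shifted in $\Delta_\eps[f(t,X_t)]$. We use four standard facts (see \cite[Sections 3 and 4]{MPR}).

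\begin{itemize}
\item[(S1)] Shifts preserve adaptedness, and $\tau_\eps F=F$ if $F$ is $\mathcal F_t$-measurable and $h=0$ on $[0,t]$. For $u\in H^2$,
\[
\tau_\eps\int_t^Tu_r\,dW_r=\int_t^T\tau_\eps u_r\,dW_r+\eps\int_t^Th_r\,\tau_\eps u_r\,dr .
\]

\item[(S2)] Let $E$ be a separable Banach space, $G\in L^m(\Omega;E)$ and $1\le k<m$. Then $\tau_\eps G\to G$ in $L^k(\Omega;E)$ as $\eps\to0$. Indeed, the Cameron--Martin formula and H\"older's inequality bound $\tau_\eps\colon L^m\to L^k$ uniformly in $\eps$, and bounded continuous functionals are dense.

\item[(S3)] If $F\in\DD^{1,1}$, then $\Delta_\eps F=\eps^{-1}\int_0^\eps\tau_\lambda D_hF\,d\lambda$. This is clear for smooth $F$, and by the Cameron--Martin formula both sides pass to the limit in probability. Hence, by (S2), $\Delta_\eps F\to D_hF$ in $L^k$ whenever $D_hF\in L^m$ and $k<m$. Likewise, if $u_t\in\DD^{1,1}$ for almost every $t$ and $D_hu$ lies in $H^m$ or $I^m$, then $\Delta_\eps u\to D_hu$ in $H^k$ or $I^k$, respectively.

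\item[(S4)] Conversely, let $m>1$, $F\in L^m(\Omega)$ and $\Phi\in L^m(\Omega;\HH)$. If $\Delta_\eps F\to\langle\Phi,h\rangle_\HH$ in $L^1$ for every $h\in\HH$, then $F\in\DD^{1,m}$ and $DF=\Phi$ (\cite[Theorem 4.1]{MPR}, based on Sugita \cite{Su}). Expansion in an orthonormal basis extends this to $\HH$-valued $F$.
\end{itemize}

\subsection{Estimates and derivatives of solutions}\label{estimates}

The only result on BSDEs that we quote is the basic $L^k$ estimate \cite[Proposition 3.2 and Theorem 4.2]{BDHPS}.

\begin{lemma}\label{apriori}
Let $k>1$ and $\xi\in L^k(\Omega)$. Let $f$ be progressively measurable and $L$-Lipschitz in $x$, with $f(\cdot,0)\in I^k$. Then \eqref{bsde} has a unique solution $X\in S^k\times H^k$, and
\[
\|X\|_{S^k\times H^k}\le C(k,L,T)\bigl(\|\xi\|_k+\|f(\cdot,0)\|_{I^k}\bigr).
\]
\end{lemma}

For a bounded, progressively measurable, $\mathbb R^2$-valued process $A$, let $\Lambda_A(\eta,g)$ denote the solution of the BSDE with terminal value $\eta$ and generator $A_t\cdot x+g_t$. By Lemma~\ref{apriori}, $\Lambda_A$ is a linear map from $L^k\times I^k$ to $S^k\times H^k$ whose norm is controlled by $k$, $T$ and the bound on $A$. On $[t,T]$, the pair $\Lambda_A(\eta,g)$ does not depend on the values of $g$ before time $t$.

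The next theorem will be applied twice. It measures the derivative of the generator in $I^m$ rather than $H^m$ because, in the second application, this derivative contains products of processes that are only square integrable in time.

\begin{theorem}\label{diff}
Let $m\ge2$, $\xi\in\DD^{1,m}$ and $f(\cdot,0)\in I^m$. Let $\nabla f$ be bounded and Lipschitz in $x$, uniformly in $(t,\omega)$, and let $X=(Y,Z)$ solve \eqref{bsde}. Suppose that there is a jointly measurable family of processes $g^\theta$, $\theta\in[0,T]$, with $g^\theta=0$ on $[0,\theta)$, such that
\[
M:=\operatorname*{ess\,sup}_{\theta}\bigl(\|D_\theta\xi\|_m+\|g^\theta\|_{I^m}\bigr)<\infty
\]
and such that, for some $k\in(1,m)$ and every $h\in\HH$,
\begin{equation}\label{frozen}
(\Delta_\eps f)(\cdot,X)\longrightarrow \bar g:=\int_0^Th_\theta\,g^\theta\,d\theta\quad\text{in }I^k\text{ as }\eps\to0.
\end{equation}
Put $A=\nabla f(\cdot,X)$ and $X^\theta=(U^\theta,V^\theta)=\Lambda_A(D_\theta\xi,g^\theta)$. Then $Y_t\in\DD^{1,m}$ for all $t$, the processes $Y$ and $Z$ belong to $\LL^{1,m}_a$, and almost everywhere
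\begin{equation}\label{ident}
D_\theta X_t=X^\theta_t\,\one_{\{\theta\le t\}},\qquad Z_t=U^t_t .
\end{equation}
In particular, $\|Z_t\|_m\le CM$ for almost every $t$, where $C$ depends only on $m$, $T$ and the bound on $\nabla f$.
\end{theorem}

\begin{proof}
Since $\Lambda_A$ is bounded and linear, $X^\theta$ has a jointly measurable version, and $\|X^\theta\|_{S^m\times H^m}\le CM$ for almost every $\theta$. Thus $\zeta_t:=U^t_t$ satisfies $\|\zeta_t\|_m\le CM$ for almost every $t$. Fix $h\in\HH$.

\emph{Step 1: the derivative in the direction $h$.} We claim that
\begin{equation}\label{dir}
\Delta_\eps X\longrightarrow X'=(Y',Z'):=\Lambda_A(D_h\xi,\ \bar g-hZ)\quad\text{in }S^k\times H^k .
\end{equation}
With $A^\eps_t=\int_0^1(\tau_\eps\nabla f)(t,X_t+\lambda(\tau_\eps X_t-X_t))\,d\lambda$, we have
\begin{equation}\label{mvt}
\Delta_\eps[f(t,X_t)]=A^\eps_t\cdot\Delta_\eps X_t+(\Delta_\eps f)(t,X_t).
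\end{equation}
Apply $\Delta_\eps$ to \eqref{bsde}, using (S1), and rewrite the equation for $X'$ with the coefficient $A^\eps$. This gives
\begin{align*}
\Delta_\eps X&=\Lambda_{A^\eps}\bigl(\Delta_\eps\xi,\ (\Delta_\eps f)(\cdot,X)-h\,\tau_\eps Z\bigr),\\
X'&=\Lambda_{A^\eps}\bigl(D_h\xi,\ \bar g-hZ+(A-A^\eps)\cdot X'\bigr).
\end{align*}
The processes $A^\eps$ are uniformly bounded. By (S2),
\[
|A^\eps-A|\le C|\tau_\eps X-X|+|\tau_\eps A-A|\longrightarrow0
\]
in $dt\times dP$-measure, so $(A-A^\eps)\cdot X'\to0$ in $I^k$ by dominated convergence. Together with (S2), (S3) and \eqref{frozen}, this shows that the difference of the two sets of data tends to zero in $L^k\times I^k$. Lemma~\ref{apriori} now gives \eqref{dir}.

\emph{Step 2: the candidate.} Put $\bar X_t=(\bar Y_t,\bar Z_t)=\int_0^th_\theta X^\theta_t\,d\theta$. By Minkowski's inequality, $\bar X\in S^m\times H^m$. For $\theta\le t$,
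\[
U^\theta_t=\zeta_\theta-\int_\theta^t(A_r\cdot X^\theta_r+g^\theta_r)\,dr+\int_\theta^tV^\theta_r\,dW_r .
\]
Multiply by $h_\theta$ and integrate over $\theta\in[0,t]$. The stochastic Fubini theorem applies because $\int_0^T|h_\theta|\,\|V^\theta\|_{H^2}\,d\theta<\infty$, and it yields
\[
\bar Y_t=-\int_0^t(A_r\cdot\bar X_r+\bar g_r-h_r\zeta_r)\,dr+\int_0^t\bar Z_r\,dW_r .
\]
Since $\bar Y_T=D_h\xi$, this says that $\bar X=\Lambda_A(D_h\xi,\bar g-h\zeta)$. Therefore
\begin{equation}\label{gap}
X'-\bar X=\Lambda_A\bigl(0,\ h(\zeta-Z)\bigr).
\end{equation}

\emph{Step 3: adaptedness.} Let $(\hat Y,\hat Z)=\Lambda_A(0,\zeta-Z)$. Fix $t$ and take $h=\one_{[t,T]}$. Then $Y'_t=0$ by (S1) and \eqref{dir}, and $\bar Y_t=0$ by definition. On $[t,T]$ the right-hand side of \eqref{gap} equals $(\hat Y,\hat Z)$, so $\hat Y_t=0$. As $t$ is arbitrary, the continuous semimartingale $\hat Y$ vanishes, and so do its martingale part and its drift. The former gives $\hat Z=0$, and the latter then gives $\zeta=Z$ almost everywhere.

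Now \eqref{gap} shows that $X'=\bar X$ for every $h$. In other words, $\Delta_\eps X$ converges to the integral of $h$ against the kernel $X^\theta_t\one_{\{\theta\le t\}}$. Since $m\ge2$, Minkowski's inequality places this kernel in $L^m(\Omega;L^2([0,T]^2))$, and places its first component, for each fixed $t$, in $L^m(\Omega;\HH)$. The remaining assertions follow from (S4).
\end{proof}

\subsection{The H\"older continuity of $Z$}\label{main}

Conditions (i)--(iii) below are those of \cite[Assumption 2.2]{HNS}, with $p=q/2$ now allowed. As usual, $D_\theta$ of an adapted process is taken to be zero before time $\theta$.

\begin{assumption}\label{ass}
Let $2\le p\le q/2$. There is a constant $L$ such that, for all $\theta,\theta',u\in[0,T]$, the derivatives below exist and the following hold.
\begin{itemize}
\item[(i)] $\xi\in\DD^{2,q}$, $\|D_\theta\xi\|_q+\|D_uD_\theta\xi\|_q\le L$, and
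\begin{equation}\label{hxi}
\|D_\theta\xi-D_{\theta'}\xi\|_p\le L|\theta-\theta'|^{1/2}.
\end{equation}
\item[(ii)] $f$ is of class $C^2$ in $x$, $|\nabla f|+|\nabla^2f|\le L$, and $f(\cdot,0)\in H^q$.
\item[(iii)] For each $x$, the processes $f(\cdot,x)$, $\nabla f(\cdot,x)$ and $D_\theta f(\cdot,x)$ belong to $\LL^{1,q}_a$, and $D_\theta f$ is of class $C^1$ in $x$. If $X$ is the solution of \eqref{bsde} and $g^\theta=(D_\theta f)(\cdot,X)$, then
\begin{gather}
\|g^\theta\|_{H^q}+\|(D_\theta\nabla f)(\cdot,X)\|_{H^q}+\|(D_uD_\theta f)(\cdot,X)\|_{H^q}\le L,\label{bf}\\
\|(g^\theta-g^{\theta'})\one_{[\theta\vee\theta',T]}\|_{H^p}\le L|\theta-\theta'|^{1/2}.\label{hf}
\end{gather}
\end{itemize}
The derivatives evaluated at $X$ in (iii) are understood in the following sense.
\begin{itemize}
\item[(R1)] The process $g^\theta$ is the derivative of $f$ with the argument $X$ held fixed. That is, \eqref{frozen} holds for some $k\in(1,q)$ and every $h\in\HH$.
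\item[(R2)] The chain rule is valid. That is, if $Y,Z\in\LL^{1,q}_a$, then for $\varphi=\nabla f$ and $\varphi=D_\theta f$, and for almost every $t$, we have $\varphi(t,X_t)\in\DD^{1,1}$ and
\[
D_u[\varphi(t,X_t)]=(D_u\varphi)(t,X_t)+\nabla\varphi(t,X_t)\,D_uX_t ,
\]
where $\nabla D_\theta f=D_\theta\nabla f$.
\end{itemize}
\end{assumption}

We can now prove Theorem 2.6 of \cite{HNS}.

\begin{theorem}\label{thm}
Suppose that Assumption~\ref{ass} holds.
\begin{itemize}
\item[(a)] Equation \eqref{bsde} has a unique solution $(Y,Z)\in S^q\times H^q$, and $Y,Z\in\LL^{1,q}_a$. The derivatives have a version such that $D_\theta Y_t=D_\theta Z_t=0$ for $t<\theta$, while for $\theta\le t\le T$,
\begin{align*}
D_\theta Y_t=D_\theta\xi&+\int_t^T\bigl[\partial_yf(r,X_r)D_\theta Y_r+\partial_zf(r,X_r)D_\theta Z_r+(D_\theta f)(r,X_r)\bigr]dr\\
&-\int_t^TD_\theta Z_r\,dW_r .
\end{align*}
For this version, $Z_t=D_tY_t$ holds $dt\times dP$-almost everywhere.
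\item[(b)] There is a constant $K$ such that the version $Z_t=D_tY_t$ satisfies
\[
\EE|Z_t-Z_s|^p\le K|t-s|^{p/2}\qquad\text{for all }s,t\in[0,T].
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{apriori} and Theorem~\ref{diff} with $m=q$. We keep the notation $A$ and $X^\theta=(U^\theta,V^\theta)$ of that theorem. Constants $C$ below do not depend on $s$, $t$ or $u$. By Lemma~\ref{apriori},
\begin{equation}\label{first}
\sup_\theta\|X^\theta\|_{S^q\times H^q}\le C .
\end{equation}

For part (b), fix $s$. The pair $X^s$ solves the BSDE with terminal value $D_s\xi$ and generator $F(t,x)=A_t\cdot x+g^s_t$, whose gradient is bounded and constant in $x$. We apply Theorem~\ref{diff} to this equation with $m=q/2$. By (R2),
\begin{align*}
D_uA&=(D_u\nabla f)(\cdot,X)+\nabla^2f(\cdot,X)\,D_uX,\\
D_ug^s&=(D_uD_sf)(\cdot,X)+(D_s\nabla f)(\cdot,X)\cdot D_uX .
\end{align*}
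From \eqref{cs}, \eqref{bf} and \eqref{first} we get $\|D_uA\|_{H^q}+\|D_ug^s\|_{I^{q/2}}\le C$. Hence the process $\gamma^u=D_uA\cdot X^s+D_ug^s$, which vanishes before time $u$, satisfies
\[
\|D_uD_s\xi\|_{q/2}+\|\gamma^u\|_{I^{q/2}}\le C .
\]
Let $1<k<q/2$. By (S3), $\Delta_\eps A\to D_hA$ in $H^{2k}$ and $\Delta_\eps g^s\to D_hg^s$ in $I^k$. So, by \eqref{cs},
\[
(\Delta_\eps F)(\cdot,X^s)=\Delta_\eps A\cdot X^s+\Delta_\eps g^s\longrightarrow\int_0^Th_u\gamma^u\,du\quad\text{in }I^k .
\]
All hypotheses of Theorem~\ref{diff} hold, and its last assertion reads
\begin{equation}\label{key}
\|V^s_r\|_{q/2}\le C\qquad\text{for almost every }r .
\end{equation}

Now let $t\ge s$. We have
\[
U^s_t-U^s_s=-\int_s^t(A_r\cdot X^s_r+g^s_r)\,dr+\int_s^tV^s_r\,dW_r .
\]
Apply the Cauchy--Schwarz inequality to the first integral, and the Burkholder--Davis--Gundy and Minkowski inequalities to the second. Since $2\le p\le q/2$, the bounds \eqref{bf}, \eqref{first} and \eqref{key} give
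\begin{align*}
\|U^s_t-U^s_s\|_p&\le(t-s)^{1/2}\|A\cdot X^s+g^s\|_{H^p}+C\Bigl(\int_s^t\|V^s_r\|_p^2\,dr\Bigr)^{1/2}\\
&\le C(t-s)^{1/2}.
\end{align*}
On $[t,T]$, the pair $X^t-X^s$ equals $\Lambda_A(D_t\xi-D_s\xi,(g^t-g^s)\one_{[t,T]})$. By Lemma~\ref{apriori}, \eqref{hxi} and \eqref{hf},
\[
\|U^t_t-U^s_t\|_p\le C(t-s)^{1/2}.
\]
Since $Z_t-Z_s=U^t_t-U^s_s$, the last two estimates prove (b).
\end{proof}

\begin{remark}\label{reading}
Our formulation is more explicit than that of \cite{HNS} in two places.

(1) We do not claim that (R1) and (R2) follow from differentiability at each fixed $x$. They hold, however, whenever the computations of \cite{HNS} are valid. Rule (R2) is used there to differentiate $\partial_yf$, $\partial_zf$ and $D_sf$ along the solution. Sufficient conditions for chain rules of this kind are given in \cite{GS}. Rule (R1) serves only for part (a), for which \cite{HNS} refers to \cite[Proposition 5.3]{EPQ}, and the hypotheses of that proposition imply it (Example~\ref{epq}). More generally, if $Y,Z\in\LL^{1,q}_a$ and the chain rule holds for $\varphi=f$, then (R1) follows by letting $\eps\to0$ in \eqref{mvt} and using (S3).

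(2) The definition of $\LL^{1,q}_a$ in \cite{HNS} is worded with $u_t\in\DD^{1,q}$ for almost every $t$. We have proved this for $Y$. For $Z$ we have proved that the $\LL^{1,q}_a$ norm is finite and, by \eqref{key}, that $Z_t\in\DD^{1,q/2}$ for almost every $t$. We do not assert that $Z_t\in\DD^{1,q}$ at fixed times. The argument of \cite{HNS} rests on the time-integrated bound \eqref{first}, which is (2.25) there, and does not give this either.
\end{remark}

\subsection{Examples}\label{examples}

We finish by checking the rules in two standard settings, assuming (i)--(iii).

\begin{example}
Let $f(t,x)=\psi(t,R_t,x)$, where $\psi$ is deterministic with bounded continuous first and second derivatives in its space variables, and where $R$ and each $D_\theta R$ belong to $\LL^{1,q}_a$. The generators in \cite[Section 2.4]{HNS} are of this form. Write $\psi'$ for the derivative of $\psi$ in its second argument. Then $D_\theta f(t,x)=\psi'(t,R_t,x)D_\theta R_t$, and (R2) reduces to the ordinary chain and product rules. Moreover,
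\[
(\Delta_\eps f)(t,X_t)=\Delta_\eps R_t\int_0^1\psi'\bigl(t,R_t+\lambda(\tau_\eps R_t-R_t),X_t\bigr)\,d\lambda ,
\]
so (R1) follows from (S2), (S3) and dominated convergence.
\end{example}

\begin{example}\label{epq}
Suppose, as in \cite[Proposition 5.3]{EPQ}, that
\[
|D_\theta f(t,x)-D_\theta f(t,x')|\le\kappa^\theta_t|x-x'|,\qquad\int_0^T\|\kappa^\theta\|_{H^4}^4\,d\theta<\infty .
\]
By continuity in $x$, the formula in (S3) holds for $F=f(t,x)$ simultaneously for all $x$. Hence
\[
(\Delta_\eps f)(t,X_t)=\frac1\eps\int_0^\eps(\tau_\lambda D_hf)(t,X_t)\,d\lambda .
\]
The integrand differs from $\tau_\lambda\bar g_t$ by at most $(\tau_\lambda\bar\kappa_t)\,|\tau_\lambda X_t-X_t|$, where $\bar\kappa=\int_0^T|h_\theta|\kappa^\theta d\theta\in H^4$. By \eqref{cs} and (S2), rule (R1) holds for every $k\in(1,2)$.
\end{example}

\end{document}
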